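\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm,right=3.2cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defi}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}

\title{A Steiner formula and McMullen's conjecture\\ for semicontinuous valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the values of an arbitrary upper semicontinuous, translation invariant valuation on convex bodies of class $C^2_+$, in every dimension. No further invariance, homogeneity or boundedness is assumed. Such a valuation is the sum of a limit of linear combinations of mixed volumes and a curvature integral, taken with respect to a measure that may be singular. This yields a Steiner formula for all of these valuations. We then prove a semicontinuous version of McMullen's conjecture: on bodies of class $C^2_+$, each of them is a limit of linear combinations of volume and of the affine surface areas of Minkowski sums $K+L$.
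\end{abstract}

\section{Introduction and Results}

The classical Steiner formula is the model for a whole class of functionals. Let $\K^n$, $n\ge2$, be the set of nonempty compact convex subsets of $\R^n$, equipped with the Hausdorff metric. A function $Z:\K^n\to\R$ is a \emph{valuation} if
\[
Z(K\cup L)+Z(K\cap L)=Z(K)+Z(L)
\]
whenever $K\cup L$ is convex. McMullen \cite{McM77} showed that $Z(K+tB^n_2)$ is a polynomial in $t$ for every continuous, translation invariant valuation. He conjectured \cite{McM80}, and Alesker \cite{Al01} proved, that every such valuation is a limit of linear combinations of the valuations $K\mapsto\vol_n(K+L)$.

The affine surface area
\[
as_1(K)=\int_{\partial K}H_{n-1}(x)^{\frac1{n+1}}\,d\mathcal H^{n-1}(x),
\]
where $H_{n-1}$ is the Gauss curvature, lies outside this theory. It is a translation invariant valuation, but it is only upper semicontinuous \cite{Lut}. Tatarko and Werner \cite{TW19} found a Steiner formula for it, and for all $L_p$ affine surface areas, on bodies of class $C^2_+$. In \cite{TW21} they studied the coefficients of this formula and obtained new valuations, some of which are semicontinuous. Further semicontinuous curvature integrals appear in \cite{Lud01}.

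This raises the question of what a general semicontinuous valuation looks like. The classification theorems in the literature use a large symmetry group. Ludwig \cite{Lud00} treated rigid motion invariant valuations in the plane. Ludwig and Reitzner \cite{LR99,LR10} and Haberl and Parapatits \cite{HP} treated $SL(n)$ invariant ones. In this paper we assume translation invariance only, and we prove semicontinuous counterparts of the theorems of McMullen and Alesker.

\medskip
We write $C^2_+$ for the set of convex bodies of class $C^2_+$, and give it the $C^2$ topology of the support functions $h_K$. For $u\in S^{n-1}$, let $D^2h_K(u)$ be the reverse Weingarten map. It is a positive definite operator on $u^\perp$ whose eigenvalues are the principal radii of curvature. By a \emph{curvature integral} we mean a functional
\[
K\mapsto\int_{S^{n-1}}F\big(u,D^2h_K(u)\big)\,d\nu(u),\qquad K\in C^2_+ .
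\]
Here $\nu$ is a finite Borel measure, and $F$ is a Borel function such that for every $R\ge1$ there is $C_R$ with
\begin{equation}\label{holder}
|F(u,A)|\le C_R,\qquad |F(u,A)-F(u,A')|\le C_R\,|A-A'|^{1/3}
\end{equation}
whenever the eigenvalues of $A$ and $A'$ lie in $[1/R,R]$.

\begin{mainthm}\label{A}
Let $Z:\K^n\to\R$ be an upper semicontinuous, translation invariant valuation. Then there are a functional $\Phi$ and a curvature integral such that
\begin{equation}\label{main}
Z(K)=\Phi(K)+\int_{S^{n-1}}F\big(u,D^2h_K(u)\big)\,d\nu(u)\qquad\text{for all }K\in C^2_+ ,
\end{equation}
where
\begin{itemize}
\item[(i)] $\Phi(K)$ is a continuous polynomial of degree at most $n$ in $h_K\in C^2(S^{n-1})$,
\item[(ii)] $\Phi$ is the limit, uniformly on compact subsets of $C^2_+$, of a sequence of linear combinations of the valuations $K\mapsto\vol_n(K+L)$, $L\in C^2_+$.
\end{itemize}
\end{mainthm}

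In particular, $Z$ is automatically continuous on $C^2_+$, and it has a Steiner formula.

\begin{maincor}\label{B}
Let $Z$ be as in Theorem~\ref{A} and let $K\in C^2_+$. There are numbers $\Phi_k(K)$ such that for all $t\ge0$
\[
Z(K+tB^n_2)=\sum_{k=0}^n\Phi_k(K)\,t^k+\int_{S^{n-1}}F\big(u,D^2h_K(u)+tI\big)\,d\nu(u).
\]
\end{maincor}

For $Z=as_1$ one can take $\Phi=0$, $F=(\det A)^{n/(n+1)}$ and spherical Lebesgue measure. Expanding in $t$ then gives the case $p=1$ of the formula in \cite{TW19}. Our second theorem shows that this one example, together with volume, generates all the others.

\begin{mainthm}\label{C}
Let $Z:\K^n\to\R$ be an upper semicontinuous, translation invariant valuation. For every compact set $\mathcal L\subset C^2_+$ and every $\eps>0$ there are $c_0,\dots,c_N\in\R$ and $L_1,\dots,L_N\in C^2_+$ such that
\[
\Big|Z(K)-c_0\vol_n(K)-\sum_{i=1}^Nc_i\,as_1(K+L_i)\Big|<\eps\qquad\text{for all }K\in\mathcal L .
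\]
\end{mainthm}

Homogeneity or additional symmetry simplifies \eqref{main}. The second part of the next corollary applies, for instance, to the unitary groups.

\begin{maincor}\label{D}
Let $Z$ be as in Theorem~\ref{A}.
\begin{itemize}
\item[(i)] If $Z$ is homogeneous of degree $q\notin\{0,1,\dots,n\}$, then $Z$ is a curvature integral on $C^2_+$.
\item[(ii)] Suppose that $Z$ is invariant under a closed subgroup of $O(n)$ that is transitive on $S^{n-1}$. Then \eqref{main} holds with spherical Lebesgue measure $\nu$, a continuous $F$, and a continuous, translation invariant valuation $\Phi$ on $\K^n$.
\end{itemize}
\end{maincor}

These results describe $Z$ on $C^2_+$ only, and we do not determine which pairs $(F,\nu)$ occur. Section~\ref{examples} shows that singular measures $\nu$ are unavoidable, and that the values on $C^2_+$ do not determine $Z$ on all of $\K^n$.

\medskip
The proof compares a smooth body with a difference of polytopes that depends linearly on the body. On differences of polytopes, $Z$ is a polynomial by McMullen's theorem. We pass from one object to the other by many small local changes. Their costs converge to a measure, and semicontinuity forces its density to depend only on the curvature. The remaining polynomial is analyzed with a lemma of Conca and Herzog from commutative algebra.

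Several ingredients come from earlier work. Packing small pieces into one body is a method of Ludwig and Reitzner \cite{LR99,LR10}. The passage from local functionals to integrals follows the pattern of \cite{BDM}. Distributions associated with valuations are due to Goodey and Weil \cite{GW}, and their support on the diagonal was used by Alesker \cite{Al00}. Local functionals that are continuous have been studied by Knoerr \cite{Kn24,Kn26}.

\section{Background}

\subsection{Background from differential geometry}

Our general reference is \cite{Sch}. We put $S=S^{n-1}$ and $B(z,\rho)=\{u\in S:|u-z|<\rho\}$, and write $du$ for spherical Lebesgue measure. A function on $S$ is identified with its positively $1$-homogeneous extension. The words linear, convex and piecewise linear refer to the extension, while supports and norms refer to $S$. Piecewise linear functions are continuous and have finitely many pieces. Convexity is a local property on $S$. The convex functions are the support functions, and we write $Z(h_K)$ for $Z(K)$. Translation invariance means that $Z(h+\ell)=Z(h)$ for linear $\ell$.

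For $f\in C^2(S)$, let $\nabla f(u)\in\R^n$ be the gradient of the extension, and let $D^2f(u)$ be its Hessian restricted to $u^\perp$. As $f(u)=\langle\nabla f(u),u\rangle$, these two quantities encode all derivatives of $f$ at $u$ up to order two. For $R\in\N$, let $\C_R$ be the set of $h\in C^2(S)$ such that all eigenvalues of $D^2h$ lie in $[1/R,R]$. Then $C^2_+=\bigcup_R\C_R$. For $h\in\C_R$ the functions $h-R^{-1}|\cdot|$ and $R|\cdot|-h$ are convex, so
\begin{equation}\label{quad}
\frac1{2R}|u-z|^2\le h(u)-\langle\nabla h(z),u\rangle\le\frac R2|u-z|^2,\qquad u,z\in S .
\end{equation}
Every operator on $u^\perp$ that is symmetric with eigenvalues in $[1/R,R]$ equals $D^2h(u)$ for an ellipsoid $h\in\C_{R'}$, where $R'$ depends only on $R$. For $K\in C^2_+$,
\begin{equation}\label{asa}
as_1(K)=\int_S\big(\det D^2h_K(u)\big)^\theta\,du,\qquad\theta=\frac n{n+1}.
\end{equation}

We will use the following standard computation. Let $J(f)=\int_S\Lambda(u,\nabla f,D^2f)\,du$, where $\Lambda(u,x,A)$ and its derivatives in $(x,A)$ are continuous. For $\xi\in\R^n$, let $\xi_u$ be the projection of $\xi$ onto $u^\perp$, and put
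\[
\partial^2_\xi\Lambda(u,x,A)=\frac{d^2}{dt^2}\Big|_{t=0}\Lambda(u,x,A+t\,\xi_u\otimes\xi_u).
\]
For $\chi\in C^\infty(S)$ let $\phi_\eps(u)=\eps^2\chi(u)\cos(\langle\xi,u\rangle/\eps)$, $u\in S$. Then $\phi_\eps\to0$ in $C^1$, and $D^2\phi_\eps=-\chi\cos(\langle\xi,u\rangle/\eps)\,\xi_u\otimes\xi_u+O(\eps)$. Hence $\limsup_{\eps\to0}\|\phi_\eps\|_{C^2}\le C|\xi|^2\|\chi\|_\infty$ and
\begin{equation}\label{osc}
\lim_{\eps\to0}\frac{d^2}{dt^2}\Big|_{t=0}J(f+t\phi_\eps)=\frac12\int_S\chi^2\,\partial^2_\xi\Lambda(u,\nabla f,D^2f)\,du .
\end{equation}
In particular, if $J$ vanishes on $C^2_+$, then $\partial_\xi^2\Lambda(u,x,A)=0$ for all $\xi,u,x$ and all positive definite $A$.

\subsection{Background from valuation theory}\label{backval}

Let $Z$ be a translation invariant valuation. By McMullen's theorem \cite{McM77}, \cite[Section 6.3]{Sch}, which needs no continuity, $Z(P)=\sum_{k=0}^nZ_k(P,\dots,P)$ on polytopes, where $Z_k$ is Minkowski additive in each of its $k$ variables. Every piecewise linear function is a difference of support functions of polytopes. Extending the $Z_k$ additively, we thus extend $Z$ to all piecewise linear functions, and we keep the letter $Z$. The extension is invariant under adding linear functions, and $Z(\sum k_iw_i)$ is a polynomial of degree at most $n$ in the integers $k_i$. In particular,
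\begin{equation}\label{extend}
Z(w)=\sum_{i=1}^{n+1}(-1)^{i-1}\binom{n+1}iZ(w+ip)
\end{equation}
for all piecewise linear $w$ and $p$.

We need two more facts. First, integrating a smooth $(n-1)$-form on $\R^n\times S$ over the normal cycle defines a continuous valuation on $\K^n$, see \cite{AF}. For $K\in C^2_+$ the normal cycle is $\{(\nabla h_K(u),u):u\in S\}$. Second, by Alesker's theorem \cite{Al01}, every continuous, translation invariant valuation is a limit, uniformly on bounded subsets of $\K^n$, of linear combinations of the valuations $\vol_n(\cdot+L)$. By approximation one may take $L\in C^2_+$.

\subsection{Background from algebra}

\begin{lemma}[{Conca and Herzog \cite[Lemma 3.2]{CH}}]\label{CHlemma}
Let $I_1,\dots,I_d$ be nonzero ideals of a polynomial ring over a field, each generated by linear forms. Then
\[
I_1\cdots I_d=\bigcap_{\emptyset\ne\alpha\subset\{1,\dots,d\}}\Big(\sum_{j\in\alpha}I_j\Big)^{|\alpha|}.
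\]
\end{lemma}

The next two lemmas are classical. We include the short arguments. The constant $1$ counts as a minor.

\begin{lemma}\label{minors}
A polynomial on the symmetric $m\times m$ matrices is affine along all lines $A+t\,\xi\otimes\xi$ if and only if it is a linear combination of minors.
\end{lemma}

\begin{proof}
Minors have this property. The space of all such polynomials is invariant under $A\mapsto gAg^T$, $g\in GL(m)$, so it is generated by the highest weight vectors it contains. These are monomials $\Delta_1^{k_1}\cdots\Delta_m^{k_m}$ in the leading principal minors \cite[Chapter XI]{FK}. Such a monomial has degree $\sum k_i$ in the entry $A_{11}$. Thus $\sum k_i\le1$.
\end{proof}

\begin{lemma}\label{riesz}
Let $\lambda$ be a signed measure with compact support in the cone of positive definite $m\times m$ matrices, and let $2\theta\notin\mathbb Z$. If $\int\det(A+M)^\theta\,d\lambda(A)=0$ for all positive definite $M$, then $\lambda=0$.
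\end{lemma}

\begin{proof}
We use Cayley's identity and the gamma integral \cite[Chapter VII]{FK},
\begin{gather*}
\det(\partial_M)(\det M)^s=s\big(s+\tfrac12\big)\cdots\big(s+\tfrac{m-1}2\big)(\det M)^{s-1},\\
(\det M)^{-s}=c_s\int_{X>0}e^{-\tr MX}(\det X)^{s-\frac{m+1}2}\,dX,\qquad s>\tfrac{m-1}2 .
\end{gather*}
By the first formula, the hypothesis also holds with exponent $\theta-j$ for every $j\in\N$. For large $j$, the second formula and the uniqueness of Laplace transforms give $\int e^{-\tr AX}d\lambda(A)=0$ for all $X>0$. Hence $\lambda=0$.
\end{proof}

\section{A first analysis of semicontinuous valuations}

From now on, $Z$ is an upper semicontinuous, translation invariant valuation.

\subsection{Locality}

\begin{lemma}\label{local}
Let $f$ and $g$ have disjoint supports. If the functions $w$, $w+f$, $w+g$, $w+f+g$ are all convex, or are all piecewise linear, then
\[
Z(w+f+g)-Z(w+g)=Z(w+f)-Z(w).
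\]
\end{lemma}

\begin{proof}
We first recall that if $\min(h_K,h_L)$ is convex, then so is $K\cup L$. Otherwise we may assume that $0\in\operatorname{conv}(K\cup L)\setminus(K\cup L)$. Then $\{h_K<0\}$ and $\{h_L<0\}$ are nonempty, disjoint open subsets of $\R^n$ whose union is convex, which is impossible. The support functions of $K\cup L$ and $K\cap L$ are $\max(h_K,h_L)$ and $\min(h_K,h_L)$.

Let the four functions be convex. If $f,g\ge0$, the claim is the valuation property for $w+f$ and $w+g$. In general, $w+f_+=\max(w,w+f)$ and $w+g_+$ are convex. As convexity is local, so is $w+f'+g'$ for all $f'\in\{0,f,f_+\}$ and $g'\in\{0,g,g_+\}$. By the nonnegative case, for $f'\in\{0,f\}$ the difference $Z(w+f_++g')-Z(w+f'+g')$ has the same value for $g'=0$, $g'=g_+$ and $g'=g$. Subtracting the two differences gives the claim.

If the four functions are piecewise linear, we choose a convex, piecewise linear $p$ whose addition makes all of them convex, and apply \eqref{extend}.
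\end{proof}

Thus the increment $Z(w+f)-Z(w)$ depends only on $f$ and on the values of $w$, modulo linear functions, near $\supp f$.

\subsection{The cost of local changes}

\begin{defi}
Let $a,b\ge1$, let $r>0$ be small and let $z\in S$. A pair $(w,w')$ is an \emph{$(a,b,r)$-move at $z$} if $w=w'$ outside $B(z,ar)$, both functions are within $br^2$ of one linear function on $B(z,3ar)$, and one of the following holds.
\begin{itemize}
\item[(i)] Both $w$ and $w'$ are convex.
\item[(ii)] Both are piecewise linear, and there is a convex, piecewise linear $p$ with $|p|\le br^2$ on $B(z,3ar)$ such that $w+p$ and $w'+p$ are convex on the cone over $B(z,3ar)$.
\end{itemize}
We let $\omega_{a,b,r}(z)$ be the supremum of $|Z(w)-Z(w')|$ over all such moves.
\end{defi}

\begin{lemma}\label{packing}
Given $a$ and $b$, there is $C$ such that for all sufficiently small $r$, and every set $X\subset S$ with mutual distances at least $r/a$,
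\[
\sum_{z\in X}\omega_{a,b,r}(z)\le C .
\]
\end{lemma}

\begin{proof}
The closed sets $\{Z\ge-k\}$, $k\in\N$, cover $\K^n$, and $Z$ is locally bounded above. By Baire's theorem and the density of $C^2_+$, there are $h_*\in C^2_+$ and $\eps_*,C_*>0$ with
\begin{equation}\label{baire}
|Z(h)|\le C_*\qquad\text{for all convex $h$ with }\|h-h_*\|_\infty\le\eps_* .
\end{equation}
We transplant the moves to $h_*$.

Let $(w,w')$ be a move of type (i) at $z$. After subtracting a linear function, $|w|,|w'|\le br^2$ on $B(z,3ar)$. Every subgradient $x$ of $w$ at a point $v\in B(z,2ar)$ then satisfies $|\langle x,v\rangle|\le br^2$ and $|x|\le Cr$. Let $g$ be the supremum of the linear functions $\langle x,\cdot\rangle$ over these $x$. It is convex, equals $w$ on $B(z,2ar)$, and satisfies $|g(u)|\le C(r^2+r|u-z|)$ on $S$. Put
\[
\hat w=\max\big(h_*,\ g+\langle\nabla h_*(z)+C_1r^2z,\cdot\rangle\big),\qquad \hat w'=\hat w+w'-w .
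\]
By \eqref{quad}, for large $C_1$ the second entry of the maximum is the larger one on $B(z,2ar)$. Again by \eqref{quad}, the first entry is the larger one outside some $B(z,C_2r)$. Hence $\hat w$ and $\hat w'$ are convex, equal $h_*$ outside $B(z,C_2r)$, and are within $Cr^2$ of $h_*$. By Lemma~\ref{local},
\[
Z(\hat w)-Z(\hat w')=Z(w)-Z(w').
\]

Now let a move of type (i) be given at each $z\in X$. Write the transplanted functions as $h_*+f_z$ and $h_*+f_z'$, in such an order that $Z(h_*+f_z)\ge Z(h_*+f'_z)$. Split $X$ into a bounded number of classes, in each of which the closures of the caps $B(z,C_2r)$ are disjoint. By Lemma~\ref{local} and \eqref{baire}, the sum over one class is
\[
\sum_z\big(Z(h_*+f_z)-Z(h_*+f_z')\big)=Z\Big(h_*+\sum_zf_z\Big)-Z\Big(h_*+\sum_zf_z'\Big)\le2C_* .
\]

Finally, let $(w,w')$ be of type (ii). Let $g$ be the maximum of the linear pieces of $w+p$ on $B(z,3ar)$, and let $g'=g+w'-w$. Both functions are convex, and $g-p=w$ on $B(z,3ar)$. By Lemma~\ref{local} and \eqref{extend},
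\[
Z(w)-Z(w')=\sum_{i=0}^{n}(-1)^{i}\binom{n+1}{i+1}\big(Z(g+ip)-Z(g'+ip)\big).
\]
The pairs on the right are $(a,(n+2)b,r)$-moves of type (i), which we have already treated.
\end{proof}

\section{The curvature term}

In this section we prove the following.

\begin{prop}\label{split}
There are a curvature integral and a continuous polynomial $Y$ of degree at most $n$ on $C^2(S)$ such that
\[
Z(h)=Y(h)+\int_SF(u,D^2h(u))\,d\nu(u),\qquad h\in C^2_+ .
\]
Moreover, $Y$ is invariant under adding linear functions, and
\begin{equation}\label{Ylocal}
Y(w+f+g)-Y(w+g)=Y(w+f)-Y(w)
\end{equation}
for all $w,f,g\in C^2(S)$ such that $f$ and $g$ have disjoint supports.
\end{prop}

\subsection{From a smooth body to its interpolant}

Let $r=1/k$, $k\in\N$. Divide the boundary of $[-1,1]^n$ into cubes of side $r$, take the barycentric subdivision, and project it radially onto $S$. We obtain a triangulation whose simplices have diameters and heights comparable to $r$. Fix an enumeration $z_1,\dots,z_N$ of its vertex set $X_r$.

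For $z\in X_r$, let $\varphi_z$ be the function that is linear on the cone over each simplex, equals $1$ at $z$ and vanishes at the other vertices. Then $|\nabla\varphi_z|\le C/r$. As $u=\sum_z\varphi_z(u)z$, we have $\sum_z\varphi_z\ge1$ on $S$. The interpolation operator
\[
I_rf=\sum_{z\in X_r}f(z)\varphi_z
\]
is linear and fixes linear functions. If $h$ is convex, then $I_rh\ge h$, but $I_rh$ need not be convex.

Let $h\in\C_R$. In the rest of this section, constants may depend on $R$. For $z\in X_r$ put
\[
\ell_z=\langle\nabla h(z)+\alpha_zz,\cdot\rangle,
\]
where $\alpha_z$ is the least number such that $\ell_z\ge I_rh$ on $\supp\varphi_z$. By \eqref{quad} we have $0\le\alpha_z\le Cr^2$, and $\ell_z<h$ outside $B(z,Cr)$. The function $w=\max_z\ell_z$ therefore satisfies
\[
h\le I_rh\le w\le h+Cr^2 .
\]
Let $\beta_z$ be the maximum of $w-I_rh$ on $\supp\varphi_z$. Then $\sum_z\beta_z\varphi_z\ge w-I_rh$. For $0\le i\le N$ define
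\[
h_i=\max(h,\ell_{z_1},\dots,\ell_{z_i}),\qquad w_i=\max\Big(I_rh,\ w-\sum_{j\le i}\beta_{z_j}\varphi_{z_j}\Big).
\]
Thus $h_0=h$, $h_N=w=w_0$ and $w_N=I_rh$. The signed measure
\[
\mu_{r,h}=\sum_{i=1}^N\big(Z(h_{i-1})-Z(h_i)+Z(w_{i-1})-Z(w_i)\big)\,\delta_{z_i}
\]
does not depend on $R$, and it satisfies
\begin{equation}\label{telescope}
Z(h)=Z(I_rh)+\mu_{r,h}(S).
\end{equation}

\begin{lemma}\label{discrete}
For every $R$ and all small $r$ there are positive measures $\nu^R_r$ on $X_r$, with total masses bounded in $r$, such that the following holds for $h,g\in\C_R$.
\begin{itemize}
\item[(i)] $|\mu_{r,h}|\le\nu_r^R$.
\item[(ii)] If $z\in X_r$ and $h-g$ is linear on $B(z,C_0r)$, then $\mu_{r,h}(\{z\})=\mu_{r,g}(\{z\})$. Here $C_0$ depends only on $n$ and $R$.
\item[(iii)] If $\|\phi\|_\infty\le\delta r^2$ with $0<\delta\le1/n$, then $|Z(I_rh+I_r\phi)-Z(I_rh)|\le C\delta\,\nu_r^R(\supp\phi)$.
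\end{itemize}
\end{lemma}

\begin{proof}
For numbers $|c_j|\le r^2$ put $v_i=I_rh+\sum_{j\le i}c_j\varphi_{z_j}$. We claim that $(h_{i-1},h_i)$, $(w_{i-1},w_i)$ and $(v_{i-1},v_i)$ are $(a,b,r)$-moves at $z_i$, with $a$ and $b$ depending only on $n$ and $R$.

For large $a$, the two functions in each pair agree outside $B(z_i,ar)$. All of them are within $Cr^2$ of $h$. By \eqref{quad}, they are thus within $O(r^2)$ of $\langle\nabla h(z_i),\cdot\rangle$ on $B(z_i,3ar)$. The $h_i$ are convex, so it remains to find $p$ for the other two pairs.

On $B(z_i,3ar)$, each of the functions $I_rh$, $v_k$ and $-\sum_{j\le k}\beta_{z_j}\varphi_{z_j}$ is a linear function plus a combination of the $\varphi_z$ with coefficients $O(r^2)$. So its gradient jumps by $O(r)$ across the walls between adjacent cones. Let $\xi_1,\xi_2,\dots$ be the unit normals of the walls that meet $B(z_i,3ar)$. Their number is bounded. For large $C'$, adding
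\[
p=C'r\sum_l|\langle\xi_l,\cdot\rangle|
\]
makes each of these functions convex on the cone over $B(z_i,3ar)$, and $p=O(r^2)$ on this cap. As $w$ is convex and maxima preserve convexity, the same $p$ works for the $w_k$. This proves the claim.

We may assume that the points of $X_r$ have mutual distances at least $r/a$. Put
\[
\nu_r^R=2\sum_{z\in X_r}\omega_{a,b,r}(z)\,\delta_z .
\]
The total mass is bounded by Lemma~\ref{packing}, and (i) is clear.

The values of $h_i$ and $w_i$ at a point depend only on $h$ within distance $Cr$ of that point. The construction also commutes with adding linear functions. Hence (ii) follows from Lemma~\ref{local}.

For (iii), note that $q(t)=Z(I_rh+tI_r\phi)-Z(I_rh)$ is a polynomial of degree at most $n$ in $t\in\mathbb Z$, with $q(0)=0$. Summing over the moves $(v_{i-1},v_i)$ with $c_j=t\phi(z_j)$ gives $|q(t)|\le\nu_r^R(\supp\phi)$ for integers $0\le t\le1/\delta$. Lagrange interpolation at $0,s,\dots,ns$, where $s=\lfloor1/(n\delta)\rfloor$, yields $|q(1)|\le Cs^{-1}\nu^R_r(\supp\phi)$.
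\end{proof}

\subsection{The limit measures}

Fix a free ultrafilter on $\N$. From now on, limits as $r=1/k\to0$ are taken along it. Let $\mu_h$ and $\nu^R$ be the weak$^*$ limits of $\mu_{r,h}$ and $\nu^R_r$. Then $|\mu_h|\le\nu^R$ for $h\in\C_R$. The next lemma is the main use of semicontinuity.

\begin{lemma}\label{key}
Let $h,g\in\C_R$, and let $\eps>0$ be sufficiently small, depending on $R$. Then
\[
|\mu_g-\mu_h|\le C\eps^{1/3}\,\nu^{2R}\qquad\text{on the open set }\ \Omega=\{|D^2g-D^2h|<\eps\}.
\]
\end{lemma}

\begin{proof}
We abbreviate $\nu_r=\nu_r^{2R}$. Let $U$ be open with $\overline U\subset\Omega$ and $\nu^{2R}(\partial U)=0$. Put $f=g-h$ and $M=\eps^{-1/3}$.

Divide $\R^n$ by a grid into cubes of side $Mr$. Let $\Gamma$ be the set of points within distance $(C_0+1)r$ of the hyperplanes of the grid, where $C_0$ is the constant of Lemma~\ref{discrete} for $2R$. Averaging over translates of the grid, we can arrange that
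\[
\nu_r(U\cap\Gamma)\le CM^{-1}\nu_r(U).
\]
For each cube $Q$ that meets $U$, pick $z_Q\in Q\cap U$. Let $\chi_Q$ be a smooth function supported in the interior of $Q$, equal to $1$ at the points of $Q$ with distance at least $r$ from $\partial Q$, and with derivatives of order $j\le2$ bounded by $Cr^{-j}$. On $S$ define
\[
\phi=\sum_Q\chi_Q\cdot\big(f-\langle\nabla f(z_Q),\cdot\rangle\big).
\]
For small $r$, Taylor's formula gives $\|\phi\|_\infty\le C\eps M^2r^2$ and $\|\phi\|_{C^2}\le C\eps M^2=C\eps^{1/3}$. Thus $h+\phi\in\C_{2R}$, and $h+\phi\to h$ uniformly as $r\to0$.

Let $U_r$ be the $CMr$-neighborhood of $U$ in $S$, with $C$ large. By Lemma~\ref{discrete}(ii), the measure $\mu_{r,h+\phi}$ agrees with $\mu_{r,g}$ on $U\setminus\Gamma$, and with $\mu_{r,h}$ outside $U_r$. Now \eqref{telescope} and parts (i) and (iii) of the same lemma give
\[
Z(h+\phi)-Z(h)\ge(\mu_{r,g}-\mu_{r,h})(U)-2\nu_r(U\cap\Gamma)-2\nu_r(U_r\setminus U)-C\eps M^2\nu_r(U_r).
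\]
By upper semicontinuity, the upper limit of the left side is at most $0$. Since $\nu^{2R}(\partial U)=0$, the three measures of $U$ converge to those of their weak$^*$ limits, and $\nu_r(U_r\setminus U)\to0$. Therefore
\[
(\mu_g-\mu_h)(U)\le C\eps^{1/3}\nu^{2R}(U).
\]
The same holds with $g$ and $h$ interchanged. Every compact subset of $\Omega$ is a decreasing intersection of such sets $U$, so the lemma follows by regularity of the measures.
\end{proof}

\subsection{Proof of Proposition~\ref{split}}

Choose $c_R>0$ such that $\nu=\sum_Rc_R\nu^R$ is finite, and let $F_h=d\mu_h/d\nu$. By Lemma~\ref{key}, for $h,g\in\C_R$ we have $\nu$-almost everywhere
\[
|F_h|\le C_R,\qquad|F_h-F_g|\le C_R\,|D^2h-D^2g|^{1/3}.
\]
Outside one null set, these inequalities hold for all $h,g$ in a fixed countable dense subset of $C^2_+$. At each $u$, the operators $D^2h(u)$ with $h$ in this subset and in $\C_{2R'}$ approximate every $A$ with eigenvalues in $[1/R,R]$. Hence, for $u$ outside the null set, $D^2h(u)\mapsto F_h(u)$ extends by continuity to a function $F(u,\cdot)$. We put $F=0$ over the null set. Then $F$ is a Borel function that satisfies \eqref{holder}. By approximation, $F_h(u)=F(u,D^2h(u))$ almost everywhere for every $h\in C^2_+$.

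Define $Y(f)=\lim Z(I_rf)$. By \eqref{telescope}, for $h\in C^2_+$ this limit is finite and equals $Z(h)-\mu_h(S)$. Applying \eqref{extend} with $p=I_r(t|\cdot|)$ and $t$ large, we see that it is finite for all $f\in C^2(S)$. The invariance of $Y$ under adding linear functions is clear. Equation \eqref{Ylocal} follows from Lemma~\ref{local}, since $I_rf$ and $I_rg$ have disjoint supports for small $r$.

As $I_r$ is linear, $Y(\sum k_if_i)$ is a polynomial of degree at most $n$ in the integers $k_i$. So
\begin{equation}\label{forms}
Y(f)=\sum_{k=0}^nT_k(f,\dots,f)
\end{equation}
with symmetric $k$-additive forms $T_k$. By \eqref{baire}, $Y$ is bounded on a $C^2$-ball around $h_*$. Now $n!\,T_n(f_1,\dots,f_n)$ is the $n$-fold difference of $Y$ at $h_*$ with increments $f_1,\dots,f_n$. Thus $T_n$ is bounded near $0$, and hence it is continuous and multilinear over $\R$. Subtracting it and repeating the argument gives the same for all $T_k$. \qed

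\section{The polynomial term}

\subsection{Reduction of the order}

\begin{lemma}\label{order}
Let $T(f_1,\dots,f_k)=\int_S\mathcal D(f_1,\dots,f_k)\,du$, where $\mathcal D$ is a $k$-linear differential operator with smooth coefficients. Suppose that $|T(f_1,\dots,f_k)|\le C\prod_j\|f_j\|_{C^2}$ for all smooth $f_j$. Then $\mathcal D$ can be chosen to have order at most two in each variable.
\end{lemma}

\begin{proof}
Multiplying $f_1$ by a partition of unity, we may work in a chart, with compactly supported coefficients. Then $\mathcal D$ is given by a polynomial $P(y;\xi_1,\dots,\xi_k)$ of degree at most $N$, say, where $\xi_j\in\R^{n-1}$ stands for differentiation of $f_j$. We use induction on $N$.

Let $\sigma(y;\cdot)$ be the restriction of the part of degree $N$ of $P$ to
\[
W=\{(\xi_1,\dots,\xi_k):\xi_1+\dots+\xi_k=0\}.
\]
For any index $l$, integration by parts replaces $P$ by a polynomial $P_l$ of degree at most $N$ that does not involve $\xi_l$. The $\xi_j$, $j\ne l$, are coordinates on $W$, and in these coordinates $\sigma$ is the part of degree $N$ of $P_l$.

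Let $\{1,\dots,k\}$ be the disjoint union of $\alpha$ and $\beta$, and let $l\in\beta$. We test $T$ with
\[
f_j=e^{i\langle\xi_j,y\rangle}\ \ (j\in\alpha),\qquad f_j=e^{is\langle\xi_j,y\rangle}\ \ (j\in\beta\setminus\{l\}),\qquad f_l=\chi\prod_{j\ne l}f_j^{-1},
\]
where $\chi$ is smooth and all functions are cut off outside a neighborhood of the support of the coefficients. As $s\to\infty$, the hypothesis gives
\[
\int\chi(y)\,P_l\big(y;(i\xi_j)_{j\in\alpha},(is\xi_j)_{j\in\beta\setminus\{l\}}\big)\,dy=O(s^{2|\beta|}).
\]
So $P_l$ has degree at most $2|\beta|$ in the variables $\xi_j$, $j\in\beta\setminus\{l\}$. Taking $\alpha=\emptyset$ shows that $\sigma=0$ if $N>2k$. In general, every monomial of $\sigma$ has degree at least $N-2|\beta|$ in the variables $\xi_j$, $j\in\alpha$.

Let $N\le2k$. Adjoin a variable $t$ to the ring of polynomials on $W$, and let $J_j$ be the ideal generated by $t$ and the components of $\xi_j$. We have shown that for every $y$
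\[
t^{2k-N}\sigma(y;\cdot)\in\Big(\sum_{j\in\alpha}J_j\Big)^{2|\alpha|}
\]
for all proper subsets $\alpha$. For $\alpha=\{1,\dots,k\}$ this holds trivially. Lemma~\ref{CHlemma}, with each $J_j$ listed twice, gives $t^{2k-N}\sigma(y;\cdot)\in J_1^2\cdots J_k^2$. This element is homogeneous of degree $2k$, so it is a linear combination of products of two generators from each $J_j$.

Putting $t=1$, we see that $\sigma(y;\cdot)$ is the restriction to $W$ of a homogeneous polynomial $P'(y;\cdot)$ of degree $N$ that has degree at most two in each $\xi_j$. We choose $P'$ to depend linearly on $\sigma$, so its coefficients are smooth and compactly supported. If $N>2k$, we put $P'=0$. The form defined by $P-P'$ is again bounded on $C^2$. After integration by parts its order is less than $N$, and if $N=0$ it vanishes. This completes the induction.
\end{proof}

\subsection{Averages of the polynomial term}

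Let $\mathcal M_u$ be the span of the minors, inside the space of polynomials of degree at most $n$ on the symmetric operators on $u^\perp$. Let $\mathcal M_u^\perp$ be its orthogonal complement with respect to an $O(n)$-invariant choice of inner products. Let $G\subset O(n)$ be a closed subgroup that is transitive on $S$, with Haar probability measure $d\rho$. For $\psi\in C^\infty(G)$ we put
\[
Y^\psi(f)=\int_GY(f\circ\rho)\,\psi(\rho)\,d\rho .
\]

\begin{prop}\label{average}
There are a continuous, translation invariant valuation $\Phi^\psi$ on $\K^n$ and polynomials $Q^\psi(u,\cdot)\in\mathcal M_u^\perp$, smooth in $u$, such that
\[
Y^\psi(h)=\Phi^\psi(h)+\int_SQ^\psi(u,D^2h(u))\,du,\qquad h\in C^2_+ .
\]
Moreover, $\int_S\|Q^\psi(u,\cdot)\|\,du\le C\|\psi\|_{L^1}$, with $C$ independent of $\psi$.
\end{prop}

\begin{proof}
Scaling $w,f,g$ in \eqref{Ylocal} and polarizing shows that $T_k$ in \eqref{forms} vanishes when two of its arguments have disjoint supports. By the kernel theorem, $T_k$ is thus a distribution on $S^k$ that is supported on the diagonal. By the structure theorems for distributions \cite[Theorems 2.3.5 and 4.4.7]{Hor}, it is the integral over $S$ of a $k$-linear differential operator with continuous coefficients.

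These coefficients form a section of a homogeneous vector bundle over $S$. As $G$ is transitive, averaging against $\psi$ makes the section smooth. By Lemma~\ref{order} and the density of $C^\infty(S)$ in $C^2(S)$,
\[
Y^\psi(f)=\int_S\Lambda(u,\nabla f,D^2f)\,du,\qquad f\in C^2(S),
\]
where $\Lambda(u,x,A)$ is smooth, and is a polynomial of degree at most $n$ in $(x,A)$.

By translation invariance, for each $v\in\R^n$ the integrand $\Lambda(u,x+v,A)-\Lambda(u,x,A)$ defines the zero functional. By \eqref{osc} and Lemma~\ref{minors}, $\Lambda(u,x,\cdot)-\Lambda(u,0,\cdot)\in\mathcal M_u$. Let $Q^\psi(u,\cdot)$ be the component of $\Lambda(u,0,\cdot)$ in $\mathcal M_u^\perp$. Then $\Lambda-Q^\psi$ is a combination of minors of $A$ whose coefficients are smooth in $(x,u)$. Its integral is therefore the integral of a smooth form over the normal cycle, and so it extends to a continuous valuation $\Phi^\psi$. This valuation is translation invariant on $C^2_+$, and hence on $\K^n$.

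The norms of the multilinear components of $Y^\psi$ are at most $C\|\psi\|_{L^1}$. Also, $\partial_\xi^2\Lambda=\partial^2_\xi Q^\psi$. We apply \eqref{osc} and take the supremum over $\|\chi\|_\infty\le1$. This gives, for all $f\in C^2(S)$ and $\xi\in\R^n$,
\[
\int_S\big|\partial_\xi^2Q^\psi(u,D^2f(u))\big|\,du\le C_{f,\xi}\,\|\psi\|_{L^1}.
\]
By Lemma~\ref{minors}, for each $u$ finitely many of the linear functionals $Q\mapsto\partial_\xi^2Q(D^2f(u))$ have no common zero in $\mathcal M_u^\perp\setminus\{0\}$. The same pairs $(f,\xi)$ work in a neighborhood of $u$. The last assertion follows by compactness of $S$.
\end{proof}

\section{Proofs of the main results and examples}

\subsection{Proof of Theorem~\ref{A} and Corollary~\ref{B}}

Let $G=SO(n)$, and let $\psi_j$ be smooth probability densities whose supports shrink to the identity. Since $Y$ is continuous, $Y^{\psi_j}\to Y$ uniformly on compact subsets of $C^2(S)$.

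By Proposition~\ref{average}, a subsequence of the vector measures $Q^{\psi_j}(u,\cdot)\,du$ converges weakly$^*$. Write the limit as $Q(u,\cdot)\,d\nu'(u)$, with $\nu'$ a finite measure and $\|Q(u,\cdot)\|\le1$. The corresponding functionals of $h$ converge pointwise. They are equicontinuous on bounded sets, so they converge uniformly on compact sets. Along this subsequence, therefore,
\[
\Phi^{\psi_j}(h)\to\Phi(h):=Y(h)-\int_SQ(u,D^2h(u))\,d\nu'(u)
\]
uniformly on compact subsets of $C^2_+$. Property (i) is clear, and (ii) follows by applying Alesker's theorem to each $\Phi^{\psi_j}$. By Proposition~\ref{split}, $Z-\Phi$ is the sum of two curvature integrals. This sum is a curvature integral with respect to $\nu+\nu'$, which proves Theorem~\ref{A}.

Corollary~\ref{B} follows from (i), because $h_{K+tB^n_2}=h_K+t|\cdot|$ and $D^2|\cdot|=I$. \qed

\subsection{Proof of Theorem~\ref{C}}

By Theorem~\ref{A}, $Z$ is continuous on $\mathcal L$. Let $\pi$ be a finite signed measure on $\mathcal L$ that annihilates $\vol_n$ and all functions $as_1(\cdot+L)$, $L\in C^2_+$. By the Hahn--Banach theorem it suffices to show that $\pi$ annihilates $Z$.

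For $u\in S$, let $\lambda_u$ be the image of $\pi$ under $K\mapsto D^2h_K(u)$. For positive definite $M$ put
\[
\Lambda(u,M)=\int\det(A+M)^\theta\,d\lambda_u(A),\qquad\theta=\frac n{n+1}.
\]
By \eqref{asa} and Fubini's theorem, $\int_S\Lambda(u,D^2h_L)\,du=0$ for all $L\in C^2_+$. By \eqref{osc}, $\Lambda(u,\cdot)$ is affine in every direction $\xi\otimes\xi$. As $I$ is a sum of such directions, $t\mapsto\Lambda(u,M+tI)$ is a polynomial on $[0,\infty)$. On the other hand, for large $t$ it has a convergent expansion
\[
\Lambda(u,M+tI)=t^{(n-1)\theta}\sum_{j\ge0}\gamma_jt^{-j},
\]
and $(n-1)\theta=n-2+\frac2{n+1}$ is not an integer. So the polynomial vanishes, and $\Lambda(u,M)=0$.

Since $\frac12<\theta<1$, Lemma~\ref{riesz} gives $\lambda_u=0$ for every $u$. By Fubini's theorem, $\pi$ annihilates every curvature integral, whatever its measure $\nu$.

For $L\in C^2_+$ and $j\le n-1$, the mixed volume
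\[
V(K[j],L[n-j])=\frac1n\int_Sh_L\,D\big(D^2h_K[j],D^2h_L[n-1-j]\big)\,du
\]
is a curvature integral in $K$. Here $D$ is the mixed discriminant. As $\pi$ also annihilates $\vol_n$, it annihilates $\vol_n(\cdot+L)$. By Theorem~\ref{A}(ii) it annihilates $\Phi$, and by \eqref{main} it annihilates $Z$. \qed

\subsection{Proof of Corollary~\ref{D}}

(i) A generalized Vandermonde determinant with distinct exponents and distinct positive nodes is nonzero. So there are $c_1,\dots,c_{n+2}$ with $\sum_ic_i\,i^q=1$ and $\sum_ic_i\,i^k=0$ for $0\le k\le n$. Then $\sum_ic_i\Phi(iK)=0$, and
\begin{equation}\label{pure}
Z(K)=\sum_ic_iZ(iK)=\int_S\sum_ic_iF\big(u,iD^2h_K(u)\big)\,d\nu(u).
\end{equation}

(ii) Let $G$ be the group. We average the formula of Proposition~\ref{split} over $G$, and apply Proposition~\ref{average} with $\psi=1$ to the polynomial term. The average of the curvature integral is $\int_S\overline F(v,D^2h(v))\,dv$, where
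\[
\overline F(v,A)=\frac1{\mathcal H^{n-1}(S)}\int_S\int_{\{\rho\in G:\,\rho v=u\}}F(u,\rho A\rho^{-1})\,d\rho\,d\nu(u)
\]
and the inner integral is taken with respect to the invariant probability measure on the coset. The function $\overline F$ is $G$-invariant and satisfies \eqref{holder}. As $G$ is transitive, it is continuous. \qed

\subsection{Two examples}\label{examples}

\begin{example}
The measure $\nu$ cannot be taken absolutely continuous in general. Let $n\ge3$, let $E$ be a two-dimensional subspace, and let $Z(K)$ be the affine perimeter of the projection of $K$ onto $E$. This is an upper semicontinuous, translation invariant valuation, homogeneous of degree $2/3$. If $\vartheta$ is the angle in $E$, then $Z(h)=\int_0^{2\pi}(h''+h)^{2/3}d\vartheta$ for $h\in C^2_+$.

Suppose that \eqref{main}, and hence \eqref{pure}, holds with $\nu(S\cap E)=0$. Let $\chi$ be a smooth function of compact support on $E^\perp$ with $\chi(0)=1$, and put
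\[
h_k(u)=1+\eps k^{-2}\cos(k\vartheta)\,\chi(kP_{E^\perp}u),\qquad u\in S .
\]
For small fixed $\eps$ and large $k$ we have $h_k\in\C_2$, and $D^2h_k\to I$ outside $E$. By \eqref{pure} and dominated convergence, $Z(h_k)\to Z(B^n_2)=2\pi$. But $Z(h_k)\to\int_0^{2\pi}(1-\eps\cos\vartheta)^{2/3}d\vartheta<2\pi$.
\end{example}

\begin{example}
The values on $C^2_+$ do not determine $Z$. Let $\lambda\ne0$ be a finite even measure on $S$ that is singular with respect to Lebesgue measure and vanishes on sets of $\sigma$-finite $\mathcal H^{n-2}$-measure. Let $S_K$ be the surface area measure of $K$, and put
\[
Z(K)=\int_S\Big(\frac{dS_K}{d\lambda}\Big)^{1/2}d\lambda=\inf_f\frac12\Big(\int_Sf\,dS_K+\int_Sf^{-1}d\lambda\Big).
\]
Here the density is that of the absolutely continuous part, and the infimum is over positive continuous $f$. So $Z$ is upper semicontinuous and translation invariant.

Suppose that $K\cup L$ is convex. Where $h_K\ne h_L$, the measures $S_{K\cup L}$ and $S_{K\cap L}$ are $S_K$ and $S_L$ in some order. On the set where $h_K=h_L$ and the face of $K\cup L$ is a single point, all four bodies have the same faces, so all four measures agree. The remaining normals form a set of $\sigma$-finite $\mathcal H^{n-2}$-measure \cite[Section 2.2]{Sch}. Thus $Z$ is a valuation. It vanishes on $C^2_+$ and on polytopes. It is positive on the body with $S_K=\lambda$, which exists by Minkowski's theorem.
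\end{example}

\end{document}
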